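\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}

\title{Maximum subgraphs of random graphs\\ in hereditary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine asymptotically the largest number of edges in a subgraph of $G(n,p)$ from a given hereditary class. For constant $p$, we treat every class that is closed under disjoint unions and excludes an induced minor. For $n^{-o(1)}\le p=o(1)$, we treat classes with finitely many forbidden induced subgraphs, one of which is a forest. If a single tree with maximum degree $\Delta\ge2$ is forbidden, the answer is $(\Delta-1+o(1))n\log_{1/p}n$.
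\end{abstract}

\section{Introduction}

A class of graphs is {\it hereditary} if it is closed under isomorphisms and vertex deletions, or equivalently, if it can be described by forbidden induced subgraphs. Perfect graphs, their well-known subclasses, and intersection graphs of geometric objects all form hereditary classes. We assume throughout that our classes contain all edgeless graphs.

For a hereditary class $\cP$, let $X_n(\cP)$ be the largest number of edges in a subgraph of $G_n\sim G(n,p)$ that belongs to $\cP$. This is a Tur\'an problem in a random host, with the extra difficulty that deleting an edge may take a graph out of $\cP$. For constant $p$, Alon, Krivelevich and Samotij~\cite{AKS} proved that whp\footnote{We write whp for ``with probability $1-o(1)$ as $n\to\infty$''.} $X_n(\cP)=(1-\frac1{r-1}+o(1))p\binom n2$, where $r$ is the least chromatic number of a graph outside $\cP$. This gives the asymptotics unless $\cP$ misses a bipartite graph.

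The remaining case contains the bipartite Tur\'an problem. A power saving was obtained by Clifton, Liu, Mattos and Zheng~\cite{CLMZ} and by Fox, Nenadov and Pham~\cite{FNP}; see~\cite{HMST} for a deterministic counterpart. For many natural classes the answer is nearly linear. Set
$$t=\log_{1/p}n.$$
Disjoint cliques of order $(2-o(1))t$ give a subgraph of $G_n$ with $(1-o(1))nt$ edges. It is proved in~\cite{FNP} that this is optimal up to a constant factor for string graphs, for incomparability graphs, and for graphs with no induced copy of a fixed tree on at least three vertices. For chordal graphs, Krivelevich and Zhukovskii~\cite{KZ} found the constant, which is larger than $1$ and depends on $p$. They asked what happens for other classes of perfect graphs, such as interval graphs, strongly chordal graphs and cographs.

We find the constant for two large families of hereditary classes. The first contains all the classes of perfect graphs just named, as well as string graphs. The second contains every class obtained by forbidding a tree on at least three vertices.\\

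The {\it density} of a graph $F$ is $\rho(F)=e(F)/v(F)$, and $\rho^*(F)$ is the largest density of its subgraphs. A {\it separator} of $F$ is a set of vertices whose complement splits into two sets of size at most $2v(F)/3$ with no edges between them. Call $\cP$ {\it separable} if there are $c,a>0$ such that every $F\in\cP$ has a separator of size at most $c(1+\rho^*(F))^av(F)^{1-a}$.

Korhonen and Lokshtanov~\cite{KL} proved that graphs with $m$ edges excluding a fixed induced minor have separators of size $O(\sqrt m)$. So every class excluding an induced minor is separable. Examples are chordal, incomparability and string graphs, and graphs with no induced path or no induced cycle longer than a given length.

To describe the constant, let $I(q)=0$ for $0\le q\le p$, and let
$$I(q)=q\log_{1/p}\frac qp+(1-q)\log_{1/p}\frac{1-q}{1-p}\qquad\text{for }p\le q\le1.$$
This function is continuous, convex and non-decreasing, $I(1)=1$, and $I(q)<q$ for $0<q<1$.

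A {\it weighting} of $[k]$ assigns a number $w_{ij}\in[0,1]$ to each pair. A {\it realisation} of $w$ is a graph on $[k]$ that contains all pairs of weight $1$ and no pair of weight $0$. A {\it graphon} is a symmetric measurable function $W:[0,x]^2\to[0,1]$, where $x>0$. It is a {\it $\cP$-graphon} if, for every $k$ and almost all $z_1,\ldots,z_k$, all realisations of the weighting $W(z_i,z_j)$ belong to $\cP$. It is {\it feasible} if
\begin{equation}\label{eq:feasible}
\frac12\int_{S\times S}I(W)\le|S|\qquad\text{for every measurable }S\subseteq[0,x].
\end{equation}
Think of $W$ as a pattern on $xt$ vertices. Then \eqref{eq:feasible} is the first moment condition for all its parts. Put $\rho(W)=\frac1{2x}\int W$ and
$$\gamma(\cP,p)=\sup\{\rho(W):\ W\text{ is a feasible $\cP$-graphon}\}.$$

\begin{theorem}\label{th:main}
Let $p\in(0,1)$ be constant, and let $\cP$ be a separable hereditary class closed under disjoint unions. Then $\gamma(\cP,p)<\infty$, and whp
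$$X_n(\cP)=(\gamma(\cP,p)+o(1))\,n\log_{1/p}n.$$
\end{theorem}

We prove Theorem~\ref{th:main} in Section~\ref{sc:dense}. The proof shows that subgraphs with components of order $O(\log n)$ come arbitrarily close to the optimum. In Section~\ref{sc:values} we solve the variational problem in the main examples. Recall that a graph is {\it split} if it is covered by a clique and an independent set, and {\it co-bipartite} if it is covered by two cliques.

\begin{theorem}\label{th:values}
Let $p\in(0,1)$ be constant.
\begin{enumerate}
\item Let $\cP$ be as in Theorem~\ref{th:main} and contain all complete graphs. If $\cP$ misses a split graph and a co-bipartite graph, then $\gamma(\cP,p)=1$. Otherwise $\gamma(\cP,p)>1$.
\item For chordal graphs, $\gamma(\cP,p)=2q_*$, where $I(q_*)=1/2$.
\item For incomparability graphs, $\displaystyle\gamma(\cP,p)=\max_{0\le q\le1}\frac{1+2q}{1+2I(q)}$.
\end{enumerate}
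\end{theorem}

The first part answers the question from~\cite{KZ} for the three classes listed there: the constant equals $1$. Indeed, interval and strongly chordal graphs miss the $3$-sun and $C_4$, and cographs miss $P_4$. The second part recovers the leading term found in~\cite{KZ}. At $p=1/2$, the constant in the third part is $2.08\ldots$\\

Forbidding an induced tree does not give a separable class in general, and the answer is then of a different nature. A vertex can belong to several dense pieces, chosen almost independently, and gain $t$ edges from each of them.

Let $\tau=(\tau_1,\ldots,\tau_k)$ be a sequence of {\it kinds}, each of which is {\it clique}, {\it split} or {\it bipartite}. A {\it $\tau$-system} is a finite set of {\it points} with $k$ partitions into {\it blocks}; the partitions are called {\it layers}. Its graph is defined as follows. In a layer of the clique kind, each block is made a clique. In any other layer, each block has its own set of additional vertices, its {\it hub}, which is joined to all points of the block. Hubs may have any size. They are cliques in a layer of the split kind, and independent sets in a layer of the bipartite kind. There are no other edges. A system is {\it acyclic} if its point--block incidence graph is a forest.

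Let $\theta(\cP)$ be the largest $k$ such that, for some $\tau$ of length $k$, the class $\cP$ contains the graphs of all acyclic $\tau$-systems. For instance, $\theta(\cP)\ge1$ if $\cP$ contains all disjoint unions of cliques. We will see that $\theta(\cP)$ is finite when $\cP$ misses a forest.

\begin{theorem}\label{th:forest}
Let $\cP$ be defined by finitely many forbidden induced subgraphs, one of which is a forest, and let $\theta(\cP)\ge1$. Assume that either
\begin{enumerate}
\item[(a)] $p=o(1)$ and $p=n^{-o(1)}$, or
\item[(b)] $p\in(0,1)$ is constant, and $\cP$ misses a split graph and a co-bipartite graph.
\end{enumerate}
Then whp $X_n(\cP)=(\theta(\cP)+o(1))\,n\log_{1/p}n$. If the only forbidden graph is a forest with maximum degree $\Delta\ge2$, then $\theta(\cP)=\Delta-1$.
\end{theorem}

Forbidding a forest is necessary for a nearly linear answer. If each of the finitely many forbidden graphs has a cycle, then $\cP$ contains all graphs of large girth, and so $X_n(\cP)\ge n^{1+\Omega(1)}$ whp. Theorem~\ref{th:forest} is proved in Section~\ref{sc:forest}. In Section~\ref{sc:remarks} we describe what remains open.

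\section{Separable classes: proof of Theorem~\ref{th:main}}\label{sc:dense}

\subsection{Preliminaries}

For a weighting $w$ of $[k]$ and $S\subseteq[k]$, define the {\it cost} $c_w(S)=\sum_{\{i,j\}\subseteq S}I(w_{ij})$. We use Chernoff's bound in the form $\Prob(\mathrm{Bin}(m,p)\ge qm)\le p^{mI(q)}$. The basic facts on graph limits that we need are in~\cite{Lovasz}. Their use with the function $I$ follows Chatterjee and Varadhan~\cite{CV}. Patterns with forced and free pairs go back to the work of Bollob\'as and Thomason~\cite{BT} on hereditary properties.

\begin{claim}\label{cl:sample}
Let $W$ be a feasible $\cP$-graphon on $[0,x]$. Choose $z_1,\ldots,z_k$ independently and uniformly, and let $w_{ij}=W(z_i,z_j)$. With probability tending to $1$ as $k\to\infty$, all realisations of $w$ are in $\cP$,
$$\sum_{i<j}w_{ij}=(\rho(W)+o(1))\frac{k^2}x,\qquad\text{and}\qquad c_w(S)\le\frac{k|S|}x+o(k^2)\ \text{ for all }S\subseteq[k].$$
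\end{claim}

\begin{proof}
The first assertion holds by definition, and the second by the law of large numbers. For the third, fix $\delta>0$ and a symmetric step function $J$, with steps $P_1,\ldots,P_L$, such that $\int|J-I(W)|\le\delta x^2$. With probability tending to $1$, we have $\sum_{i<j}|I(w_{ij})-J(z_i,z_j)|\le\delta k^2$, and each $P_l$ contains $(|P_l|/x+o(1))k$ of the sample points. Given $S$, we can therefore choose $S'\subseteq[0,x]$ with $|S'\cap P_l|=\frac xk|\{i\in S:z_i\in P_l\}|+o(1)$ for all $l$. By \eqref{eq:feasible},
$$c_w(S)\le\frac{k^2}{2x^2}\int_{S'\times S'}I(W)+(2\delta+o(1))k^2\le\frac{k|S|}x+(2\delta+o(1))k^2.$$
It remains to let $\delta\to0$.
\end{proof}

The next claim is used for all our lower bounds.

\begin{claim}\label{cl:tile}
Fix $\eps\in(0,1)$ and $C>0$. Let $k=\Theta(t)$, and let $w$ be a weighting of $[k]$ with $c_w(S)\le(1-\eps)t|S|+o(t^2)$ for all $S$. Assume that $p$ is constant, or that $p=o(1)$, $t\to\infty$ and all weights are $0$ or $1$. Then whp, for all disjoint vertex sets $V_1,\ldots,V_k$ of size at least $n/\ln^Cn$, the graph $G_n$ contains a realisation of $w$ that has at least $\sum w_{ij}-o(t^2)$ edges and whose $i$-th vertex is in $V_i$ for every $i$.
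\end{claim}

\begin{proof}
Let $p$ be constant. Define a weighting $w'$ by keeping the zero weights and replacing every other $w_{ij}$ by $\max\{w_{ij},p\}$ rounded up to a multiple of $1/L$. Choose the constant $L$ so large that
$$c_{w'}(S)\le(1-\eps)t|S|+\eps t^2/4\qquad\text{for all }S.$$
For $q>0$, let $E_q(S)$ be the set of pairs with $w'_{ij}=q$ that are not contained in $S$. Let $\cA$ be the following increasing property of a graph on $[k]$: it contains all pairs with $w'_{ij}=1$, and for all $q$ and $S$ it contains at least $q|E_q(S)|-k^{7/4}$ pairs from $E_q(S)$.

Suppose that the pairs are included independently with probabilities $\max\{w'_{ij},p\}$. By Hoeffding's inequality and a union bound over $S$, with probability $1-o(1)$ the property $\cA$ holds and each $E_q(\emptyset)$ contains $q|E_q(\emptyset)|+O(k^{7/4})$ edges. On this event, the density of $G(k,p)$ with respect to this distribution is $p^{c_{w'}([k])+o(t^2)}$. Thus in $G(k,p)$ we have $\Prob(\cA)\ge p^{c_{w'}([k])+o(t^2)}$. Applying Chernoff's bound to the sets $E_q(S)$, we get
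\begin{equation}\label{eq:ratio}
r(S):=\frac{\Prob(\cA\mid S\text{ is a clique})}{\Prob(\cA)}\le p^{-c_{w'}(S)-o(t^2)}.
\end{equation}
If $p=o(1)$, let $w'=w$ and let $\cA$ say that all pairs of weight $1$ are present. Then \eqref{eq:ratio} is immediate.

In both cases, $r(S)\le n^{(1-\eps/2)|S|}$ when $|S|>t$. When $|S|\le t$, we use the trivial bound $r(S)\le p^{-\binom{|S|}2}\le n^{(|S|-1)/2}$.

Fix sets $V_i$ of size $n'=\lceil n/\ln^Cn\rceil$. For each of their transversals, consider the event that it has the property $\cA$. Let $\mu$ be the sum of the probabilities of these events. Let $\overline\Delta$ be the sum of the probabilities of their intersections, over ordered pairs of transversals with at least two common vertices, equal pairs included. Since $\cA$ is increasing and $k=O(\ln n)$,
$$\frac{\overline\Delta}{\mu^2}\le\sum_{|S|\ge2}\frac{r(S)}{(n')^{|S|}}\le n^{-3/2+o(1)}.$$
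Janson's inequality holds for arbitrary increasing events~\cite{RW}: the probability that none of them occurs is at most $\exp(-\mu^2/(2\overline\Delta))$. This is at most $\exp(-n^{3/2-o(1)})$, which allows a union bound over the at most $(k+1)^n$ choices of the sets $V_i$. In a transversal with the property $\cA$, the edges of positive weight form the required realisation.
\end{proof}

\subsection{Lower bound}

Fix a feasible $\cP$-graphon $W$ on $[0,x]$ and $\eps\in(0,1)$. Let $k=\lfloor(1-\eps)xt\rfloor$, and take a weighting $w$ with the properties in Claim~\ref{cl:sample}. By Claim~\ref{cl:tile}, whp every set of at least $n/\ln n$ vertices contains a realisation of $w$ with density at least $((1-\eps)\rho(W)-o(1))t$. Choose disjoint realisations greedily until fewer than $n/\ln n$ vertices remain. Their union is in $\cP$. Hence whp
\begin{equation}\label{eq:lower}
X_n(\cP)\ge((1-\eps)\rho(W)-o(1))nt.
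\end{equation}

\subsection{Upper bound}

We first find a small subgraph of almost the same density. Fox, Nenadov and Pham~\cite{FNP} use a statement of this kind for string graphs. For us it matters that the loss in density can be made arbitrarily small.

\begin{claim}\label{cl:patch}
Let $\cP$ be separable and hereditary. For every $\eps>0$ there is $C$ such that every $H\in\cP$ with $\rho(H)=\rho^*(H)=d\ge1$ has an induced subgraph with at most $Cd$ vertices and density at least $(1-\eps)d$.
\end{claim}

\begin{proof}
Let $F$ be an induced subgraph of $H$ with $v>Cd$ vertices. It has a separator $S$ of size at most $\eta v$, where $\eta=c(2d/v)^a$. If $C$ is large, then $\eta\le1/12$. Let $U_1,U_2$ be the two sides. The graphs $F[U_1\cup S]$ and $F[U_2\cup S]$ cover all edges of $F$, and their orders sum to at most $(1+\eta)v$. So one of them has density at least $\rho(F)/(1+\eta)$, and it has at most $3v/4$ vertices.

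Starting with $H$, repeat this step until at most $Cd$ vertices remain. The values of $\eta$ sum to at most $c(2/C)^a/(1-(3/4)^a)$, which is less than $\eps$ for large $C$.
\end{proof}

\begin{claim}\label{cl:tail}
For every fixed $r$, whp all disjoint non-empty vertex sets $U_1,\ldots,U_r$ satisfy
$$\sum_{i<j}|U_i||U_j|\,I\!\left(\frac{e_{G_n}(U_i,U_j)}{|U_i||U_j|}\right)\le(t+\sqrt t)\sum_i|U_i|.$$
\end{claim}

\begin{proof}
There are at most $(rn)^u$ choices of sets with total size $u$, and at most $(u^2+1)^{r^2}$ choices of the numbers of edges between them. By Chernoff's bound, each violating choice occurs with probability at most $p^{(t+\sqrt t)u}=n^{-u}p^{u\sqrt t}$. The sum over $u\ge1$ is $o(1)$.
\end{proof}

Whp, Claim~\ref{cl:tail} holds for all $r\le r(n)$, for some $r(n)\to\infty$. Fix any sequence of graphs $G_n$ with this property. Let $d_n$ be the largest density of a subgraph of $G_n$ that is in $\cP$. Then $X_n(\cP)\le d_nn$. Suppose that $d_n/t\to\lambda\in(0,\infty]$ along a subsequence. It suffices to show that $\lambda<\infty$ and $\lambda\le\gamma(\cP,p)$. Together with \eqref{eq:lower}, this also gives $\gamma(\cP,p)<\infty$.

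Fix $\eps\in(0,1/2)$. Since $\cP$ is hereditary, a subgraph attaining $d_n$ has $\rho=\rho^*$. By Claim~\ref{cl:patch}, there are subgraphs $F_n\subseteq G_n$ in $\cP$ with $\rho(F_n)\ge(1-\eps)d_n$ and $d_n\le v(F_n)\le Cd_n$. Pass to a subsequence along which $v(F_n)/t\to x\in(0,\infty]$ and $F_n$ converges in the cut distance to a graphon $W$ on $[0,1]$. Every graph outside $\cP$ has induced density zero in $W$, so $W$ is a $\cP$-graphon. Also $\int W>0$.

Take a set $S\subseteq[0,1]$ and a partition $S_1,\ldots,S_r$ of it into sets of positive measure. Let $W_{ij}$ be the average of $W$ on $S_i\times S_j$. By convergence in the cut distance, $F_n$ has disjoint vertex sets of sizes $(|S_i|+o(1))v(F_n)$ with edge densities $W_{ij}+o(1)$ between them. The densities in $G_n$ are at least as large. Claim~\ref{cl:tail} thus gives $\sum_{i<j}|S_i||S_j|I(W_{ij})\le|S|/x$. Refining the partition, we obtain
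\begin{equation}\label{eq:limit}
\frac12\int_{S\times S}I(W)\le\frac{|S|}x.
\end{equation}

If $x=\infty$, then $W\le p<1$ almost everywhere. Since $\int W>0$, every bipartite graph then has positive induced density in $W$, and so belongs to $\cP$. This contradicts separability, as cubic bipartite expanders show.

Hence $x<\infty$, and so $\lambda<\infty$. By \eqref{eq:limit}, stretching $W$ to $[0,x]$ gives a feasible $\cP$-graphon. Its density is $\frac x2\int W=\lim\rho(F_n)/t\ge(1-\eps)\lambda$. Letting $\eps\to0$ completes the proof of Theorem~\ref{th:main}.

\section{Values of the constant: proof of Theorem~\ref{th:values}}\label{sc:values}

\subsection{Chordal graphs}

For $x>2$, let $W=1$ on $[0,2]^2$, $W=0$ on $(2,x]^2$, and $W=q_*$ elsewhere. All realisations are split graphs, and hence chordal. A set with measures $\alpha\le2$ and $\beta$ in the two parts satisfies $\alpha^2/2+\alpha\beta/2\le\alpha+\beta$, so $W$ is feasible. As $x\to\infty$, we have $\rho(W)\to2q_*$.

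Conversely, let $W$ be a feasible $\cP$-graphon on $[0,x]$, and take $w$ as in Claim~\ref{cl:sample}. By that claim, a set in which all weights are $1$ has size at most $(2/x+o(1))k$. The pairs of positive weight form a chordal graph $F$. A clique of $F$ cannot contain two disjoint pairs of weight less than $1$, since deleting them would give a realisation with an induced $C_4$. So the clique number of $F$ is also at most $(2/x+o(1))k$. A chordal graph has degeneracy less than its clique number, and hence $e(F)\le m$ for some $m=(2/x+o(1))k^2$. By Jensen's inequality,
$$m\,I\Big(\frac1m\sum w_{ij}\Big)\le c_w([k])\le(1/x+o(1))k^2.$$
Thus $\sum w_{ij}\le(q_*+o(1))m$, that is, $\rho(W)\le2q_*$.

\subsection{Classes with constant 1}

The graphon $W=1$ on $[0,2]$ shows that $\gamma(\cP,p)\ge1$. If $\cP$ contains all split graphs, then the construction above gives $\gamma(\cP,p)\ge2q_*>2I(q_*)=1$. If $\cP$ contains all co-bipartite graphs, take two intervals of length $2$, with $W=1$ inside each and $W=p$ between them. This gives $\gamma(\cP,p)\ge1+p$.

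Now suppose that $\cP$ misses a split graph and a co-bipartite graph. Being separable, it also misses a bipartite graph. Let $W$ be a feasible $\cP$-graphon, and assume that $0<W<1$ on a set of positive measure. Then, for every $s$, a sample of $2s$ points consists with positive probability of two $s$-sets with all weights between them in $(0,1)$. Fix a realisation inside the two sets. By Ramsey's theorem, each contains a large clique or a large independent set, and the edges between these may be chosen freely. For large $s$ this produces one of the three missing graphs, a contradiction. So $W=I(W)$ almost everywhere, and \eqref{eq:feasible} gives $\rho(W)\le1$.

\subsection{Incomparability graphs}

Fix $q$ and let $y=2/(1+2I(q))$. Take $M$ intervals of length $y$. Let $W=1$ inside each interval, $W=q$ between consecutive intervals, and $W=0$ elsewhere. In any realisation, direct each non-edge from the earlier interval to the later one. This relation is transitive, so $W$ is a $\cP$-graphon. A set with measures $\alpha_i\le y$ in the intervals satisfies
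$$\frac12\sum\alpha_i^2+I(q)\sum\alpha_i\alpha_{i+1}\le\Big(\frac12+I(q)\Big)\sum\alpha_i^2\le\sum\alpha_i.$$
So $W$ is feasible, and $\rho(W)\to(1+2q)/(1+2I(q))$ as $M\to\infty$.

Conversely, let $W$ be a feasible $\cP$-graphon on $[0,x]$. Let $2b$ and $2g$ be the measures of the sets $\{W=1\}$ and $\{0<W<1\}$. We show that $g\le2b$.

The graphon $W$ is a limit of incomparability graphs. By a theorem of Janson~\cite{Janson}, the corresponding posets have a subsequence converging to a $[0,1]$-valued kernel $U$ such that $U(y,z)U(z,y)=0$, and
$$U(y,z)>0\ \text{ and }\ U(z,z')>0\quad\Longrightarrow\quad U(y,z')=1.$$
Two limits of the same sequence of graphs have the same distribution of values. For computing $b$ and $g$, we may therefore assume that $W(y,z)=1-U(y,z)-U(z,y)$.

Write $y\to z$ if $0<U(y,z)<1$. Let $d^+(y)$ and $d^-(y)$ be the measures of the out- and in-neighbourhoods of $y$, and let $\beta(y)$ be the measure of $\{z:W(y,z)=1\}$. By the implication above, $W=1$ on every out-neighbourhood and on every in-neighbourhood. So $y\to z$ implies $\beta(y)\ge d^-(z)$ and $\beta(z)\ge d^+(y)$. Consequently,
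$$2b=\int\beta\ge\frac12\int_{y\to z}\Big(\frac{\beta(y)}{d^+(y)}+\frac{\beta(z)}{d^-(z)}\Big)\ge\frac12\int_{y\to z}\Big(\frac{d^-(z)}{d^+(y)}+\frac{d^+(y)}{d^-(z)}\Big)\ge g.$$
We may assume that $b>0$. Let $q$ be the average of $W$ on $\{0<W<1\}$, with $q=0$ if $g=0$. By \eqref{eq:feasible} and Jensen's inequality, $b+gI(q)\le x$. Since $q\ge I(q)$ and $g\le2b$,
$$\rho(W)=\frac{b+gq}x\le\frac{b+gq}{b+gI(q)}\le\frac{1+2q}{1+2I(q)}.$$
This completes the proof of Theorem~\ref{th:values}.

\section{Forbidding a forest: proof of Theorem~\ref{th:forest}}\label{sc:forest}

\subsection{Preliminaries}\label{sc:prelim}

Let $\tau$ have length $k$, and let $T$ be a forest with maximum degree at most $k$. Then $T$ is an induced subgraph of the graph of an acyclic $\tau$-system with hubs of size at most $1$. To see this, root each component at a point and proceed outwards. The edges at a point are assigned to distinct layers. A child reached through a layer of the clique kind becomes a new point of the corresponding block. A child reached through any other layer becomes the hub of the block, and its own children become new points of that block.

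So $\theta(\cP)\le\Delta-1$ if $\cP$ misses a forest with maximum degree $\Delta$. On the other hand, a system with $\Delta-1$ layers of the clique kind has no induced $K_{1,\Delta}$. This proves the last assertion of the theorem. From now on, $k=\theta(\cP)\ge1$.

\subsection{Lower bound}

Let $\tau$ be a sequence witnessing $\theta(\cP)=k$, and let $h$ be the largest order of a forbidden graph. Fix a small $\eps>0$. Reserve $\lfloor\eps n\rfloor$ vertices for hubs, and call the other vertices points. We build the layers one after another, one block at a time.

In a layer of the clique kind, a block will have $\lfloor2(1-\eps)t\rfloor$ points. In any other layer, it will have $\lceil2kt/\eps\rceil$ points and a hub of $\lfloor(1-\eps)t\rfloor$ unused reserved vertices. At most $\eps n/2$ reserved vertices are ever used. In each case, every $s$ vertices of a block and its hub span at most $(1-\eps)ts$ of the required edges. So Claim~\ref{cl:tile} applies.

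Suppose that at least $\eps n$ points are not yet covered in the current layer. Each point shares a block with $O(\ln n)$ other points. We can thus select $n/\ln^{h+1}n$ uncovered points, no two of which are linked by a chain of at most $h$ existing blocks. By Claim~\ref{cl:tile}, there is a new block among the selected points, with a hub if one is needed. When fewer than $\eps n$ points remain uncovered, make them singleton blocks with empty hubs.

The incidence graph of the resulting system has no cycle with at most $h$ points. Hence any $h$ vertices of its graph induce a graph that also occurs as an induced subgraph in an acyclic $\tau$-system. So the graph is in $\cP$. It has at least $k(1-2\eps)(1-\eps-o(1))nt$ edges, as required.

\subsection{Far neighbours}

The upper bound rests on a deterministic fact: the neighbours of a typical vertex of a graph in $\cP$ point in at most $k$ different directions.

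Let $H\in\cP$ have $\nu$ vertices and $\rho^*(H)\le d$. For a constant $D\ge1$, let $B$ be the set of vertices of degree at most $Dd$. Put $N_B(a)=N(a)\cap B$ and $b(a)=|N_B(a)|$. For $\delta\in(0,1]$, let
$$\Gamma_\delta(a)=\{a':\ |N_B(a)\cap N_B(a')|\ge\delta\,b(a)\}$$
if $b(a)>0$, and $\Gamma_\delta(a)=\emptyset$ otherwise. Counting paths of length two through $B$ gives
\begin{equation}\label{eq:Gamma}
|\Gamma_\delta(a)|\le Dd/\delta.
\end{equation}
Two vertices are {\it $\delta$-far} if neither lies in $\Gamma_\delta$ of the other. A {\it $(k,\delta)$-fan} is a tuple $(v,a_0,\ldots,a_k)$, where $v\in B$ and $a_0,\ldots,a_k$ are pairwise $\delta$-far neighbours of $v$. These neighbours are necessarily distinct.

\begin{claim}\label{cl:fans}
For all $D$ and $\eta>0$, if $\delta$ is small enough and $d$ is large enough, then $H$ has at most $\eta\nu d^{k+1}$ $(k,\delta)$-fans.
\end{claim}

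We deduce this from an embedding statement. Its proof uses a branching random embedding, an idea also present in the proof of the tree theorem in~\cite{FNP}.

\begin{claim}\label{cl:embed}
Fix integers $\ell,s,h\ge1$ and positive constants $D,\eta,\delta_0$. Let $\delta$ be small enough and $d$ large enough. Suppose that $\Omega$ is a set of at least $\eta\nu d^{(\ell+1)s}$ tuples $(v,\mathbf a_0,\ldots,\mathbf a_\ell)$ with the following properties:
\begin{itemize}
\item $v\in B$, and each $\mathbf a_i$ is a sequence of $s$ distinct neighbours of $v$;
\item all entries of $\mathbf a_i$ lie in $\Gamma_{\delta_0}$ of its first entry;
\item entries of different sequences $\mathbf a_i$ are $\delta$-far.
\end{itemize}
Then, for some $\tau$ of length $\ell+1$, the graph $H$ contains an induced copy of the graph of every acyclic $\tau$-system with at most $h$ points and with hubs of size at most $s_*=\max\{1,\lfloor\log_4s\rfloor\}$.
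\end{claim}

\begin{proof}
Two components of an acyclic system can be linked by one new point, since there are at least two layers. After doubling $h$, it is therefore enough to embed connected systems. Asymptotic notation in this proof refers to $\delta\to0$ and $d\to\infty$.

Call $v$ the {\it centre} of the element $(v,\mathbf a_0,\ldots,\mathbf a_\ell)$. A {\it class} of layer $i$ consists of all elements with a given value $\mathbf a$ of $\mathbf a_i$. Repeatedly delete all elements of any non-empty class of size less than $c(b(a)+d)d^{\ell s}$, where $a$ is the first entry of $\mathbf a$. By \eqref{eq:Gamma}, each layer has $O(d^{s-1})$ classes with a given first entry. Also, $\sum_a(b(a)+d)\le3d\nu$. So a small constant $c>0$ leaves at least half of $\Omega$. We keep the name $\Omega$ for the remaining set.

Choose an element uniformly from a class of layer $i$ with first entry $a$. At most $(Dd)^{\ell s}$ elements of the class have a given centre. At most $\delta b(a)(Dd)^{\ell s-1}$ of them have a given vertex in a given position outside $\mathbf a_i$, because this vertex must be $\delta$-far from $a$. Hence, for every vertex $y$,
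\begin{align}
\Prob(\text{the centre is }y)&=O(1/d)\cdot\mathbf 1[y\in N_B(a)],\label{eq:centre}\\
\Prob(y\text{ is an entry of }\mathbf a_j)&=O(\delta/d)\qquad(j\ne i).\label{eq:entry}
\end{align}

\medskip\noindent{\it A branching process.}
Put $L=4(\ell+1)h3^{\ell+1}$ and $M=4(\ell+1)4^L$. Start with a uniformly random element of $\Omega$. In each layer, complete it to a {\it group} of size $M$ by adding $M-1$ independent uniform elements of its class. Do the same for every new element in each of its other $\ell$ layers, and continue for $h+1$ generations. This gives a tree whose nodes are elements and groups. The same distribution is obtained by generating the tree outwards from any of its nodes.

To an element we attach its centre, and to a group we attach the entries of the sequence defining its class. The {\it bag} of a group consists of these entries and the centres of its members. Call the outcome {\it good} if all attached vertices are distinct and every edge of $H$ between them lies within a bag. We show that it is good with probability $1-o(1)$.

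Vertices in one bag are distinct with probability $1-o(1)$, by \eqref{eq:centre}. Consider attached vertices $y'$ and $y$ that do not share a bag. The path from the node of $y'$ to the node of $y$ contains at least two groups. Let $g',g$ be the last two, and let $\omega$ be the element between them. Generate the path starting from $y'$, and condition on everything up to the class of $g'$. Then $\omega$ is uniform in that class.

If $y$ is attached to $g$, then it takes any given value with conditional probability $O(\delta/d)$, by \eqref{eq:entry}. Otherwise $y$ is the centre of a member of $g$ other than $\omega$. For $y$ to equal a given $y_0\in B$, the first entry of the sequence defining $g$ must be one of the at most $Dd$ neighbours of $y_0$. By \eqref{eq:entry} and \eqref{eq:centre}, the probability that $y=y_0$ is at most $Dd\cdot O(\delta/d)\cdot O(1/d)=O(\delta/d)$.

Since $\rho^*(H)\le d$, we can orient $H$ with all out-degrees at most $2d$. The probability that $y$ equals $y'$ or is an out-neighbour of $y'$ is then $O(\delta)$. A union bound over ordered pairs shows that the outcome is good with probability $1-o(1)$.

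\medskip\noindent{\it Making the blocks homogeneous.}
Split every class of every layer uniformly at random into groups of size $M$, leaving out fewer than $M$ elements. Explore $h+1$ generations of groups from a uniformly random element. The sizes of the classes tend to infinity, and a good outcome of the branching process visits no class twice. So this exploration is within total variation distance $o(1)$ of the branching process. Fix a splitting for which all but $o(|\Omega|)$ elements have a good exploration.

By Ramsey's theorem, all but at most $4^L$ members of a group can be split into {\it subgroups} of size $L$ whose centres form a clique or an independent set. Here equal centres count as non-adjacent. Also, among the $s$ entries attached to the group we can select $s_*$ that form a clique or an independent set. A subgroup has the clique kind if its centres form a clique. Otherwise it has the split or the bipartite kind, according to the selected entries.

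At least $|\Omega|/2$ elements have a good exploration and lie in a subgroup in every layer. At least $|\Omega|/(2\cdot3^{\ell+1})$ of these have the same sequence $\tau$ of kinds. Keep only these elements. Then repeatedly delete the remaining members of any subgroup that has fewer than $h$ of them. This removes at most $(\ell+1)h|\Omega|/L=|\Omega|/(4\cdot3^{\ell+1})$ elements, so some element survives.

Starting from a surviving element, embed a given connected acyclic $\tau$-system greedily. Points go to centres of surviving elements, blocks to subgroups, and hubs to selected entries. The copy is induced, since the exploration from the starting element is good.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:fans}]
Let $T\notin\cP$ be a forest, and let $k_0\ge1$ be at least its maximum degree. The claim holds with $k_0$ in place of $k$. Otherwise Claim~\ref{cl:embed} with $\ell=k_0$ and $s=\delta_0=1$, together with Section~\ref{sc:prelim}, would give an induced copy of $T$ in $H$.

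By the definition of $\theta(\cP)$, for every $\tau$ of length $k+1$ there is an acyclic $\tau$-system whose graph is not in $\cP$. Choose $h$ and $s$ so large that Claim~\ref{cl:embed} covers these finitely many systems. Let $r=2sk_0+1$.

Suppose that $H$ has more than $\eta\nu d^{k+1}$ $(k,\delta)$-fans. Consider configurations consisting of a vertex $v\in B$ and $k+1$ sequences of $r$ neighbours of $v$, such that every transversal of the sequences forms a $(k,\delta)$-fan with $v$. By repeated use of H\"older's inequality, there are at least $\eta_1\nu d^{(k+1)r}$ configurations, where $\eta_1>0$ does not depend on $\delta$ or $d$.

Discard the configurations with a repeated entry, and those in which some sequence contains $k_0+1$ pairwise $\delta_0$-far entries. By the claim for $k_0$, we can choose $\delta_0$, independently of $\delta$, so that at least $\eta_1\nu d^{(k+1)r}/2$ configurations remain for large $d$.

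On each sequence of a remaining configuration, draw an arc from $a$ to $a'\ne a$ if $a'\in\Gamma_{\delta_0}(a)$. This digraph has independence number at most $k_0$. It has a vertex of out-degree at least $s-1$, since otherwise it would be $2s$-colourable. Keep such a vertex, followed by $s-1$ of its out-neighbours. Each resulting tuple comes from $O(d^{(k+1)(r-s)})$ configurations. So these tuples satisfy the assumptions of Claim~\ref{cl:embed} with $\ell=k$. For small $\delta$ and large $d$, this contradicts $H\in\cP$.
\end{proof}

\subsection{Upper bound}

We now show that most edges of a graph in $\cP$ can be located by naming about $k$ vertices for each vertex. A collection of sets {\it covers} an edge if one of the sets contains both its ends.

\begin{claim}\label{cl:cover}
For every $\eps>0$ there is $C$ such that the following holds whenever $\nu\ge d\ge C$. There is a family of at most $\nu^{(k+\eps)\nu}d^{C\nu}$ collections of subsets of $[\nu]$, each consisting of at most $C\nu/d$ sets of size at most $Cd$. For every $H\in\cP$ on $[\nu]$ with $\rho^*(H)\le d$, one of these collections covers all but at most $\eps d\nu$ edges of $H$.
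\end{claim}

\begin{proof}
Let $\eps<1$. It suffices to prove the claim with $O(\eps)$ in place of $\eps$, with an absolute implied constant.

Put $\xi=\eps/(2(k+1)^2)$ and $D_1=1/\eps$. Given $D=D_j$, choose the following constants in order:
\begin{itemize}
\item $\delta$ from Claim~\ref{cl:fans} with $\eta=\eps^{k+2}/(2D)$;
\item $K=\ln(2/\eps)/(\delta\xi)$;
\item $\delta'$ from Claim~\ref{cl:fans} with $\eta=\eps/(D(2K)^{k+1})$;
\item $D_{j+1}=KD/(\eps\delta)$.
\end{itemize}
The degrees of $H$ sum to at most $2d\nu$. So, for some $j\le\lceil2/\eps\rceil$, at most $\eps d\nu$ edges meet vertices with degree in $(D_jd,D_{j+1}d]$. Fix this $j$ and the corresponding constants. Let $B$ be the set of vertices of degree at most $Dd$, and let $A$ be the set of vertices of degree greater than $D_{j+1}d$. Then $|A|\le2\nu/D_{j+1}$, and $A$ spans at most $d|A|\le2\eps d\nu$ edges. It remains to cover most pairs $(v,u)$ with $v\in B$ and $u\in N(v)\cap(A\cup B)$.

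\medskip\noindent{\it Witnesses.}
A {\it witness} for $(v,u)$ is a neighbour $a$ of $v$ such that $u\in\Gamma_\delta(a)$, $b(a)\ge\xi d$, and $a,u$ are both in $A$ or both in $B$. Call the pair {\it poor} if it has fewer than $\xi d$ witnesses. We show that there are $O(\eps)d\nu$ poor pairs.

At most $\xi d\nu$ pairs have $b(u)<\xi d$; ignore them. Suppose that $v$ forms poor pairs with at least $\eps d$ of the other vertices, all in $A$ or all in $B$. Choose $k+1$ of these vertices independently and uniformly. They fail to be pairwise $\delta$-far with probability at most $(k+1)^2\xi/\eps=1/2$. So $v$ is the first vertex of at least $(\eps d)^{k+1}/2$ $(k,\delta)$-fans. By the choice of $\delta$, there are at most $\eps\nu/D$ such vertices $v$. They account for at most $\eps d\nu$ pairs, and all other vertices account for at most $2\eps d\nu$ poor pairs.

\medskip\noindent{\it The collection.}
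Let $R'$ and $R''$ be independent random sets, each containing every vertex independently with probability $K/d$. Put $R=R'\cup R''$ and $R_v=N(v)\cap R$. Let $B'$ consist of those $v\in B$ for which $R_v$ has no $k+1$ pairwise $\delta'$-far vertices. By the choice of $\delta'$, we have $\mathbb E|B\setminus B'|\le\eps\nu/D$. So the expected number of edges meeting $B\setminus B'$ is at most $\eps d\nu$. Writing $N_{B'}(a)=N(a)\cap B'$, we take the following sets.
\begin{enumerate}
\item For every edge $aa'$ of $H[R\cap B]$, take $N_{B'}(a)\cup N_{B'}(a')$.
\item For every $a\in R\cap A$, cut $N_{B'}(a)$, in increasing order, into pieces of size $\lceil d\rceil$, the last possibly smaller. Take the union of each piece with $\Gamma_\delta(a)$.
\end{enumerate}
All these sets have size $O(d)$, by \eqref{eq:Gamma}.

Consider a pair $(v,u)$ that is not poor. With probability at least $1-e^{-\xi K}$, the set $R'$ contains a witness; let $a$ be the first one. If $u\in A$, the pair is then covered by a set of the second type, provided that $v\in B'$. If $u\in B$, then $a$ and $u$ have at least $\delta\xi d$ common neighbours in $B$. With probability at least $1-e^{-\delta\xi K}$, one of them lies in $R''$. The pair is then covered by a set of the first type, provided that $v,u\in B'$. By the choice of $K$, the expected total number of uncovered edges is $O(\eps)d\nu$.

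We also have
\begin{gather*}
\mathbb E\,e(H[R])=O(\nu/d),\qquad \mathbb E\sum_{a\in R}\Big(1+\frac{b(a)}d\Big)=O(\nu/d),\\
\mathbb E\sum_{a\in R}|\Gamma_{\delta'}(a)\cap R|=O(\nu/d),\qquad
\mathbb E\sum_{a\in R\cap A}|\Gamma_\delta(a)|\le\frac{2K|A|D}{\delta}\le4\eps\nu.
\end{gather*}
By Markov's inequality, we can fix $R$ so that these four quantities and the number of uncovered edges are at most six times their expectations. The collection then has $O(\nu/d)$ sets.

\medskip\noindent{\it Counting.}
The collection is determined by the following data:
\begin{itemize}
\item the index $j$ and the sets $A,B,B',R$;
\item the graph $H[R]$, the lists $\Gamma_{\delta'}(a)\cap R$ for $a\in R$, and the lists $\Gamma_\delta(a)$ for $a\in R\cap A$;
\item the sets $R_v$ for $v\in B'$.
\end{itemize}
The first item has $2^{O(\nu)}$ possible values. For large $d$, the second consists of $O(\eps)\nu$ pairs of vertices, and so has $\nu^{O(\eps)\nu}$ possible values.

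For the third item we use one more condition on $R$. Since $\mathbb E\sum_v|R_v|\le4K\nu$, we may also require that $\sum_v|R_v|=O(\nu)$, after replacing six by seven above. For $v\in B'$, consider the digraph on $R_v$ with an arc from $a$ to $a'$ whenever $a'\in\Gamma_{\delta'}(a)$. Choose one vertex from each strong component with no incoming arcs. The chosen vertices are pairwise $\delta'$-far, so there are at most $k$ of them. Every other vertex of $R_v$ is reachable from them.

We name the chosen vertices in at most $\nu^k$ ways. Each further vertex is specified by an earlier vertex $a$ of $R_v$ and a position in the known list $\Gamma_{\delta'}(a)\cap R$. This gives $O(d^2)$ choices. Including the sizes of the sets, the third item has at most $\nu^{k\nu}d^{O(\nu)}$ possible values.
\end{proof}

We can now finish the proof. Fix a small $\eps>0$, and take $C$ from Claim~\ref{cl:cover}. The number of graphs in $\cP$ on a given set of at most $Cd$ vertices is at most $e^{\kappa(Cd)^2}$. In case (a) we take $\kappa=1$. In case (b) we can take $\kappa=o(1)$ as $d\to\infty$. This is because a hereditary class missing a bipartite, a split and a co-bipartite graph has $2^{o(s^2)}$ members on $[s]$; see~\cite{Alekseev}.

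Let $H\subseteq G_n$ be a member of $\cP$ with the largest density $d$. Then $\rho^*(H)=d$ and $X_n(\cP)\le dn$. Suppose that $d\ge(k+\eps)t/(1-3\eps)$. Let $H$ have $\nu$ vertices and $m=d\nu$ edges. The edges covered by the collection from Claim~\ref{cl:cover} form a subgraph $H'$ of $G_n$ with at least $(1-\eps)m$ edges.

The graph $H'$ is determined by the vertex set of $H$, the collection, and the graphs induced by $H$ on the sets of the collection. The latter graphs are in $\cP$. For given $\nu$ and $m$, the number of possible graphs $H'$ is therefore at most
$$\Big(\frac{en}\nu\Big)^{\nu}\nu^{(k+\eps)\nu}\,d^{C\nu}\,e^{\kappa C^3m}\le n^{(k+\eps)\nu}p^{-\eps m}\le p^{-(1-2\eps)m}.$$
In the first inequality we used $k\ge1$, $d\to\infty$ and $\kappa=o(\ln(1/p))$. The probability that $G_n$ contains one of these graphs is at most $p^{\eps m}$. Summing over $m\ge t$ and $\nu\le m$ gives $o(1)$. Hence whp $d<(k+\eps)t/(1-3\eps)$, and Theorem~\ref{th:forest} follows.

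\section{Concluding remarks}\label{sc:remarks}

Neither assumption in Theorem~\ref{th:main} can be dropped. Graphs consisting of a clique and isolated vertices form a separable class with $\gamma(\cP,p)=1$, but whp they have only $O(\log^2n)$ edges in $G_n$. Line graphs are closed under disjoint unions, and the argument of Section~\ref{sc:values} gives $\gamma(\cP,p)=1$ for them. However, they are defined by nine forbidden induced subgraphs~\cite{Beineke}, including $K_{1,3}$ and $K_5$ minus an edge, and they have $\theta(\cP)=2$. By Theorem~\ref{th:forest}(b), their constant is $2$.

We have not determined the constant for every forbidden tree when $p$ is fixed. Theorem~\ref{th:main} settles the case of paths. For a general tree with maximum degree $\Delta\ge2$, the proof of Theorem~\ref{th:forest} shows that whp $X_n(\cP)/(nt)$ is within $\eps$ of $\Delta-1$, provided that $p$ is a sufficiently small constant. We expect the exact answer to come from acyclic systems whose blocks are arbitrary feasible graphons, which would combine our two constructions.

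It would also be interesting to evaluate $\gamma(\cP,p)$ for string graphs. They include all incomparability graphs and all chordal graphs, so Theorem~\ref{th:values} gives two lower bounds. Finally, our arguments need $\log_{1/p}n\to\infty$. For $p=n^{-\alpha}$, the results of~\cite{KZ} on chordal graphs suggest that a general formula will depend on $\alpha$ in a more complicated way.

\begin{thebibliography}{99}

\bibitem{Alekseev} V. E. Alekseev, {\it On the entropy values of hereditary classes of graphs}, Discrete Mathematics and Applications, {\bf 3} (1993) 191--199.

\bibitem{AKS} N. Alon, M. Krivelevich, W. Samotij, {\it Largest subgraph from a hereditary property in a random graph}, Discrete Mathematics, {\bf 346}:9 (2023) 113480.

\bibitem{Beineke} L. W. Beineke, {\it Characterizations of derived graphs}, Journal of Combinatorial Theory, {\bf 9} (1970) 129--135.

\bibitem{BT} B. Bollob\'as, A. Thomason, {\it The structure of hereditary properties and colourings of random graphs}, Combinatorica, {\bf 20} (2000) 173--202.

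\bibitem{CV} S. Chatterjee, S. R. S. Varadhan, {\it The large deviation principle for the Erd\H{o}s--R\'enyi random graph}, European Journal of Combinatorics, {\bf 32} (2011) 1000--1017.

\bibitem{CLMZ} A. Clifton, H. Liu, L. Mattos, M. Zheng, {\it Subgraphs of random graphs in hereditary families} (2024) arXiv:2405.09486.

\bibitem{FNP} J. Fox, R. Nenadov, H. T. Pham, {\it The largest subgraph without a forbidden induced subgraph} (2024) arXiv:2405.05902.

\bibitem{HMST} Z. Hunter, A. Milojevi\'c, B. Sudakov, I. Tomon, {\it K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families} (2024) arXiv:2401.10853.

\bibitem{Janson} S. Janson, {\it Poset limits and exchangeable random posets}, Combinatorica, {\bf 31} (2011) 529--563.

\bibitem{KL} T. Korhonen, D. Lokshtanov, {\it Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results}, Proceedings of the ACM--SIAM Symposium on Discrete Algorithms (2024) 5249--5275.

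\bibitem{KZ} M. Krivelevich, M. Zhukovskii, {\it Maximum chordal subgraphs of random graphs} (2023) arXiv:2308.08944.

\bibitem{Lovasz} L. Lov\'asz, {\bf Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{RW} O. Riordan, L. Warnke, {\it The Janson inequalities for general up-sets}, Random Structures \& Algorithms, {\bf 46} (2015) 391--395.

\end{thebibliography}

\end{document}
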